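\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\A{\mathbb{A}}
\def\G{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\K{{\rm K}}
\def\MF{{\rm MF}}
\def\Tate{{\rm Tate}}
\def\Cir{{\rm Cir}}
\def\ch{{\rm ch}}
\def\cs{{\rm cs}}
\def\sTr{{\rm sTr}}
\def\im{{\rm im}}
\def\vol{{\rm vol}}
\def\ev{{\rm ev}}
\def\odd{{\rm odd}}
\def\cl{{\rm cl}}
\def\Cl{\mathbb{C}{\rm l}}
\def\qq{(\!(q)\!)}

\begin{document}

\title{Topological $q$-expansion for non-constant super annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
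Berwick-Evans obtained elliptic cohomology at the Tate curve, and its modular refinement $\K_\MF$, from representations of super annuli whose map to a manifold is constant. We remove the constancy assumption. Positive energy unitary representations of all super annuli have Grothendieck group $\K_\Tate$, and the differential and modular refinements hold as well. The proof rests on a localization theorem for representations that requires no energy cutoff and applies in every Clifford degree. It preserves trace class representations, so modularity, up to a specified concordance, can also be imposed on all super tori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A 2-dimensional field theory over a manifold $M$ assigns a state space to each loop in $M$ and an operator to each annulus in $M$. Segal proposed such objects as cocycles for elliptic cohomology~\cite{Seg88}. A familiar difficulty with the proposal is that an open cover of $M$ does not give an open cover of the loop space $LM$. Berwick-Evans~\cite{BE} avoids the difficulty by keeping only the first of the three classes
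\begin{equation}\label{eq:three}
\left\{\begin{array}{c}\text{constant}\\ \text{super annuli}\end{array}\right\}\subset
\left\{\begin{array}{c}\text{rotation-invariant}\\ \text{super annuli}\end{array}\right\}\subset
\left\{\begin{array}{c}\text{all super annuli}\\ \text{in }M\end{array}\right\}.
\end{equation}
He shows that its positive energy representations model $\K_\Tate(M)=\K(M)\qq$ and the differential refinement $\widehat\K_\Tate(M)$. A modularity condition on constant super tori then gives the differential refinement of the homotopy pullback $\K_\MF$ of $\K_\Tate$ and cohomology with coefficients in modular forms.

In this paper we prove these statements for the third class. Rotation-invariant annuli are essentially super paths in $M$, so the main problem is the second inclusion in~\eqref{eq:three}. Throughout, $M$ is a closed smooth manifold.

\subsection{Results I: All super annuli and the Tate curve}

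A representation consists of a vector bundle on the super circles in $M$, with locally convex fibers, and an operator for each super annulus, compatible with concatenation. It has \emph{positive energy} if, over the constant loops, the weight spaces $V_k$ for loop rotation have finite rank and vanish for $k\ll0$. Grothendieck groups are formed as in~\cite{BE}, from concordance, direct sum and parity reversal. The following extends \cite[Theorem~1.1]{BE}.

\begin{thm}\label{thm:tate}
The map $\rho\mapsto\sum q^k[V_k]$ is an isomorphism from the Grothendieck group of positive energy unitary representations of all super annuli in $M$ to $\K_\Tate(M)$.
\end{thm}

Individual representations of constant annuli need not extend to all annuli. For example, the Hopf bundle on $S^2$ does not; see Remark~\ref{rmk:finite}. The extension exists only after stabilization by representations of infinite rank.

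Finite rank of the weight spaces is an energy cutoff. It plays no role in the passage from all annuli to rotation-invariant ones. Call a representation \emph{trace class} if annuli of positive height act by trace class operators on Hilbert completions.

\begin{thm}\label{thm:loc}
For every $n$, restriction from all super annuli to rotation-invariant super annuli is an isomorphism on Grothendieck groups of $\Cl_n$-linear trace class unitary representations. The same holds with positive energy in place of, or in addition to, the trace class condition.
\end{thm}

We do not assume that a representation is determined by infinitesimal generators, or that these depend on finitely many derivatives of the map to $M$.

\subsection{Results II: Partition functions and topological $q$-expansion}

A differential cocycle is a representation together with a concordance of its character. We record the concordance by its integral $\beta$, and call its endpoint the \emph{curvature}. We first take the character on constant super tori, as a formal series in $q$. The following extends \cite[Theorems~1.4 and~1.6]{BE}.

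\begin{thm}\label{thm:diff}
The differential Grothendieck group of positive energy unitary representations of all super annuli in $M$ is $\widehat\K_\Tate(M)$. The cocycles whose curvature is modular of degree $2n$ have differential Grothendieck group $\widehat\K{}^{2n}_\MF(M)$.
\end{thm}

In particular, the class attached in \cite[Theorem~1.8]{BE} to a family of rational string manifolds has a representative defined on all super annuli.

A trace class representation has a partition function on \emph{all} super tori in $M$. We call the representation \emph{holomorphic} if the rescaled partition function on constant tori is a Laurent series in $q$. Now let $\beta$ be a function on all super tori, and require the curvature to be modular of degree $2n$ on all of them. Dividing by concordances of modular functions gives a group $\G^{2n}_\MF(LM)$. Let $\G^{2n}_\MF(M)$ be the analogous group for rotation-invariant annuli and constant tori. The latter can be computed for \emph{finitely generated} representations. These restrict, over the constant loops, to finite sums of finite rank representations of super paths tensored with graded vector spaces.

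\begin{thm}\label{thm:tori}
For holomorphic trace class unitary representations, restriction is an isomorphism $\G^{2n}_\MF(LM)\cong\G^{2n}_\MF(M)$. The same holds for finitely generated representations, and for these there is an exact sequence
$$
0\to\G^{2n}_\MF(LM)\to\K^{2n}_\MF(M)\to\K^{-1}(M)\otimes\frac{\C\qq}{\cO+\Z\qq}\to0,
$$
where $\cO\subset\C\qq$ consists of the series that converge for $0<|q|<1$.
\end{thm}

The last term is a rational vector space that accounts for the divergent series allowed in the definition of $\K_\MF$. So the image contains every torsion class, and it is all of $\K_\MF^{2n}(M)$ when ${\rm H}^\odd(M;\Q)=0$.

\subsection{Motivation from physics}

The proof has the following informal reading. Embed $M$ in $\R^d$, and couple a given theory to free fermions, one for each positive Fourier mode of a loop. The coupling breaks supersymmetry wherever the loop is non-constant. Over constant loops it multiplies the partition function by $\Phi^d$, where $\Phi=\prod_{n\ge1}(1-q^n)$. Chiral bosons contribute $\Phi^{-d}$ and cancel this factor without destroying the trace class property.

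Mathematically, the fermions form a Koszul complex. We arrange that locally only finitely many of them are coupled. The coupled theory is then obtained from the original one by tensor products and gluing, and no unbounded operator has to be perturbed.

\subsection{Relation to the Stolz--Teichner program}

The field theories of Stolz and Teichner~\cite{ST04,ST11} are defined on arbitrary maps to $M$, and the proposed map to $\K_\Tate$ restricts to constant loops; see also~\cite{Bry}. The sequel~\cite{BE23} to~\cite{BE} allows infinite-dimensional weight spaces and constructs a cocycle map to ${\rm KO}_\MF$ in all degrees. It again uses only cylinders and tori that are constant up to nilpotents, and it does not assert a bijection. Our results describe what is lost in restricting to constant loops: at the level of Grothendieck groups, nothing.

The closest topological result is due to Kitchloo and Morava~\cite[\S5]{KM}. They specialize Segal's localization theorem~\cite{Seg68} to show that circle-equivariant K-theory of finite complexes localizes to fixed points after tensoring with $\Z\qq$. Hence the pro-object formed from finite approximations to $LM$ is $\K_\Tate(M)$. Luecke~\cite{Lue} gives a Fredholm model and an equivariant generalization. The idea of inverting an Euler class comes from these sources. Our contribution is to carry it out on the whole loop space, for bundles equipped with the operators of super annuli, while preserving unitarity and traces.

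For functions on tori, localization is essentially known. Our Proposition~\ref{prop:functions} is a version of the results of Jones--Petrack~\cite{JP} and Berwick-Evans~\cite{BE19}. The partition functions we use are analogs of Han's Bismut--Chern character~\cite{Han}; compare~\cite{DH}.

Three limitations should be stated. First, as in~\cite{BE}, partition functions are modular up to a specified concordance. We do not classify representations whose partition function is itself modular on all tori, which is what a Stolz--Teichner theory requires. Second, we treat only the Ramond sector. Third, for general trace class representations we reduce the Grothendieck group to a problem about super paths, but do not compute it. We also note that the groups we do compute fall short of ${\rm TMF}$: the reduced group of $S^6$ vanishes in $\K^0_\MF$, whereas $\nu^2\ne0$ in $\pi_6{\rm TMF}$.

\subsection{Terminology}

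Super manifolds have complex structure sheaves~\cite{DM}, and $S$ denotes a test super manifold. Inequalities and open conditions on $S$-points refer to the reduced manifold of $S$. We put $\T=\R/\Z$ and $R=\cO\cap\Z\qq$. The series $\Phi$ is a unit in $R$. Differential forms are complex, and $\Omega(M;\cO)$ denotes the Laurent series of forms that converge in the $C^\infty$ topology for $0<|q|<1$. We write $\MF^{-2w}$ for weakly holomorphic modular forms of weight $w$, and $\Omega^n(M;\MF)=\bigoplus_j\Omega^j(M)\otimes\MF^{n-j}$.

In degree $2n$, the representations in~\cite{BE} are linear over a free fermion algebra. By \cite[\S7.4]{BE} they are Morita equivalent to ordinary representations, with characters multiplied by $\Phi^{-2n}$. This unit acts invertibly on our Grothendieck groups, so we suppress it.

\subsection{Outline}

Section~\ref{sec:reps} defines representations and constructs the basic examples. Section~\ref{sec:loc} proves Theorem~\ref{thm:loc}, and \S\ref{sec:tate} deduces Theorem~\ref{thm:tate}. Sections~\ref{sec:diff} and~\ref{sec:tori} treat characters on constant tori and on all tori, respectively.

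\section{Super annuli, representations, and Grothendieck groups}\label{sec:reps}

In this section we define super annuli in a space with a circle action. The purpose is to make representations functorial for equivariant maps between loop spaces, including those not induced by maps of manifolds.

\subsection{Super annuli in a $\T$-manifold}

A \emph{$\T$-manifold} $X$ will mean an invariant open subset of $LN\times N'$, for ordinary manifolds $N$ and $N'$. The action is $(u\cdot\gamma)(s)=\gamma(s+u)$ on $LN$ and is trivial on $N'$. The fixed set $X^\T$ is an ordinary manifold. An $S$-point of $LN$ is a map $S\times\T\to N$. All maps out of $\T$-manifolds below are built from differentiation, integration over $\T$, and smooth functions of finitely many variables. The same formulas therefore act on $S$-points, compatibly with complex conjugation.

The super translation group $\E^{2|1}$ has the multiplication
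$$
(z,\bar z,\theta)(z',\bar z',\theta')=(z+z',\bar z+\bar z'+i\theta\theta',\theta+\theta').
$$
For $r\in\R_{>0}(S)$, let $A_r=(S\times\E^{2|1})/r\Z$, a family of groups over $S$. The \emph{height} of a point is $(z-\bar z)/2i$, and the super circle $S^{1|1}_r\subset A_r$ is given by $z=\bar z$. The element $u\in\T$ acts on $A_r$ by the central element $(ru,ru,0)$. For a map $\gamma$ defined on part of $A_r$, put $\gamma^g(h)=\gamma(gh)$.

\begin{defn}
A \emph{super circle} in $X$ is a circumference $r$ and an equivariant map $x\colon S_r^{1|1}\to X$. These form a sheaf $\Cir(X)$. We write $x_0\in X(S)$ for the value of $x$ at the identity.

A \emph{super annulus} in $X$ is a circumference $r$ and a pair $(g,\gamma)$. Here $g$ is a section of $A_r$ of nonnegative height, and $\gamma$ is the germ of an equivariant map $A_r\to X$ along the closed strip between height $0$ and the height of $g$. The \emph{source} and \emph{target} are the restrictions of $\gamma$ and $\gamma^g$ to $S^{1|1}_r$.
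\end{defn}

Evaluation at $0\in\T$ identifies equivariant maps $A_r\to LM$ with arbitrary maps $A_r\to M$. So $X=LM$ gives all super annuli in $M$, as in \cite[\S5.1]{BE}. The trivial $\T$-manifold $X=M$ gives the rotation-invariant ones, for which $\gamma$ is a super path defined on $A_r/\T=S\times\R^{1|1}$. Such an annulus is \emph{constant} if $\gamma$ depends only on $\theta$. Note that $\Cir(M)=\R_{>0}\times\Pi TM$ is the super manifold of objects used in~\cite{BE}.

We also need the orientation reversal of \cite[\S5.2]{BE}. Write $a\mapsto a^c$ for the antilinear ring isomorphism $C^\infty(S)\to C^\infty(\overline S)$. The formula
$$
\kappa(z,\bar z,\theta)=(z^c,\bar z^c,-i\theta^c)
$$
defines a group isomorphism from $S$-points to $\overline S$-points. It is an involution that preserves rotations and reverses height. Define $\gamma^\dagger$ by $\gamma^\dagger(\kappa h)=\gamma(h)^c$, and similarly $x^\dagger$. If $A=(g,\gamma)$ goes from $x$ to $y$, then $A^\dagger=(\kappa(g)^{-1},(\gamma^g)^\dagger)$ goes from $y^\dagger$ to $x^\dagger$.

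\subsection{Representations}

A vector bundle on $\Cir(X)$ assigns to each $S$-point a locally trivial bundle on $S$, compatibly with base change. The fibers are complete locally convex super vector spaces, and smoothness is understood as in~\cite{KrM}. Fibers of countable dimension, with the direct sum topology, give the locally free sheaves of~\cite{BE}.

\begin{defn}
A \emph{representation on $X$} is an equivariant vector bundle $V$ on $\Cir(X)$ together with even bundle maps $\rho(A)\colon V(x)\to V(y)$ for annuli $A$ from $x$ to $y$, natural in $S$. We require that
$$
\rho(gg',\gamma)=\rho(g',\gamma^g)\rho(g,\gamma),
$$
and that an annulus with $g=(ru,ru,0)$ act by the rotation $u$.

A \emph{unitary} representation also has an even super hermitian pairing between $V(x^\dagger)$ and $V(x)$, natural in $S$ and positive definite at ordinary points, such that
\begin{equation}\label{eq:unitary}
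\langle\rho(A^\dagger)v,w\rangle=\langle v,\rho(A)w\rangle.
\end{equation}
\end{defn}

Representations pull back along equivariant maps. In particular, a representation $\rho$ on $LM$ has a restriction $\rho|_M$. Over $\Cir(X^\T)$, integration over $\T$ gives projections onto weight spaces $V_k$. They commute with annuli in $X^\T$ because rotations are central.

\begin{defn}\label{defn:conditions}
A representation has \emph{positive energy} if each $V_k$ is a bundle of finite rank and $V_k=0$ for $k\ll0$, locally on $X^\T$.

A \emph{trace class} representation is equipped with a fiberwise dense inclusion of $V$ in a bundle of super Hilbert spaces with norm-smooth transition functions. For annuli of positive height, $\rho(A)$ must extend to a family of trace class operators that is smooth in the trace norm.

For a trace class representation and $\tau$ in the upper half plane, take $r=1/\im(\tau)$ and $g=(r\tau,r\bar\tau,0)$, so that $g$ has height one. The super trace of $\rho(g,\gamma)$ on constant annuli is a differential form on $X^\T$ depending on $\tau$. We call $\rho$ \emph{holomorphic} if, locally on $X^\T$, it is a convergent Laurent series in $q=e^{2\pi i\tau}$ with finitely many negative powers.
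\end{defn}

Evaluation at height one is the rescaling of \cite[\S6.3]{BE}. A \emph{$\Cl_n$-linear} representation has a self-adjoint Clifford action commuting with all $\rho(A)$. Isomorphisms preserve every structure present.

\begin{lem}\label{lem:glue}
Representations on the members of an invariant open cover of $X$, with isomorphisms on overlaps satisfying the cocycle condition, glue to a representation on $X$. Gluing respects all the structures and conditions above.
\end{lem}

\begin{proof}
The bundles glue, and $\rho$ is given on \emph{small} annuli, meaning those that lie in one member of the cover. Consider an annulus $(g,\gamma)$ near a point $s$ of $S$. If its height at $s$ is zero, it is small near $s$. Otherwise, compactness gives sections $1=g_0,g_1,\dots,g_m=g$ with strictly increasing heights at $s$, such that each $(g_{j-1}^{-1}g_j,\gamma^{g_{j-1}})$ is small near $s$. Define $\rho(g,\gamma)$ as the product of the operators of these pieces.

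Refinement does not change the product. Given two subdivisions, choose a third whose interior heights at $s$ differ from all of theirs. It has a common refinement with each of them, so the product is well defined and natural. To check multiplicativity, juxtapose subdivisions. If one factor has height zero at $s$, absorb it into the adjacent piece. Unitarity and the trace class condition pass to products, and the remaining conditions are local.
\end{proof}

\subsection{Representations of finite rank}

Call an annulus \emph{odd} if $g=(0,0,\eta)$, and write it as $(\eta,\gamma)$. The next lemma is an equivariant form of Dumitrescu's super parallel transport~\cite{Dum}.

\begin{lem}\label{lem:transport}
Let $V$ be an equivariant bundle of finite rank on $\Cir(X)$. Let $P(\eta,\gamma)$ be operators for odd annuli that are natural in $S$, commute with rotations, and satisfy $P(0,\gamma)=1$. Then $P$ extends uniquely to a representation. If $P$ satisfies~\eqref{eq:unitary} for a positive rotation-invariant pairing, the extension is unitary.
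\end{lem}

\begin{proof}
Fix $(g,\gamma)$. After shrinking $S$, we may assume $\gamma$ is defined for all heights in an open interval $I$ containing those of the strip. The circles determined by $\gamma^h$ pull $V$ back to an equivariant bundle on the domain of $\gamma$. This descends to $S\times I\times\R^{0|1}$, with coordinates $(t,\theta)$, and we may choose a frame there. Call a section \emph{parallel} if $v(h\eta)=P(\eta,\gamma^h)v(h)$ for all $h$ and $\eta$.

The point $h\eta$ has coordinates $(t+\frac12\eta\theta,\theta+\eta)$, and $P=1+\eta a$ for an odd matrix function $a$. So $v$ is parallel precisely when $(\partial_\theta+\frac12\theta\partial_t)v=av$. With $v=v_0+\theta v_1$ and $a=a_0+\theta a_1$, this says
$$
v_1=a_0v_0,\qquad \partial_tv_0=2(a_1-a_0^2)v_0.
$$
Hence there is a unique parallel section with a given value at any $S$-point. Define $\rho(g,\gamma)$ by $v(1)\mapsto v(g)$. Left translation preserves parallel sections, so this is a representation extending $P$.

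Let $\rho'$ be another extension, and put $k=(-i\epsilon^2,i\epsilon^2,0)$. The operator $\rho'(k^{-1},\gamma^k)$ is smooth in $\epsilon$ and equals $1$ at $\epsilon=0$. It is therefore invertible for some $\epsilon>0$, locally on $S$. Then $h\mapsto\rho'(k^{-1}h,\gamma^k)$ is a matrix of parallel sections on heights above $-\epsilon^2$, invertible at $h=1$. Multiplicativity gives $\rho'=\rho$.

Finally, $A\mapsto\rho(A^\dagger)^*$ is a representation on $V$. If it agrees with $\rho$ on odd annuli, it equals $\rho$ by uniqueness.
\end{proof}

\subsection{Representations defined by projections}

A \emph{multiplicity space} is a graded super hermitian space $W=\bigoplus W_k$ with $\sum q^k\dim W_k\in R$. It defines a trace class unitary representation on any $X$, in which $g=(z,\bar z,\theta)$ acts on $W_k$ by $e^{2\pi ikz/r}$.

Suppose $W$ is purely even and finite-dimensional, and $p$ is an equivariant map from $X$ to the orthogonal projections of $W$. Put $V(x)=p(x_0)W$. For an odd annulus from $x$ to $y$, put $P=p(y_0)p(x_0)$. This satisfies~\eqref{eq:unitary}, so Lemma~\ref{lem:transport} gives a unitary representation $[p]$. By uniqueness, $[p\oplus p']=[p]\oplus[p']$ and $[p\otimes1_{W'}]=[p]\otimes W'$. A constant $p$ gives the multiplicity space $pW$.

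\begin{defn}
Let $W$ be any purely even multiplicity space. An equivariant family $p$ of orthogonal projections of $\C^N\otimes W$ is \emph{locally finite} if $X$ is covered by invariant open sets on which
$$
W=\bigoplus_aF_a\otimes W_a,\qquad p=\bigoplus_ap_a\otimes1.
$$
Here the sum is finite and orthogonal, the $F_a$ and $W_a$ are even multiplicity spaces, $F_a$ is finite-dimensional, and $p_a$ is a smooth family of projections of $\C^N\otimes F_a$.
\end{defn}

Such a $p$ defines a trace class unitary representation $[p]$ on its image, given locally by $\bigoplus[p_a]\otimes W_a$. To see that the local descriptions agree, note that each of them exhausts $\C^N\otimes W$ by finite-dimensional graded subspaces preserved by $p$. The finite rank construction is compatible with inclusions of such subspaces. Over $X^\T$ the operators $P$ do not involve $r$, so $[p]$ is holomorphic.

\subsection{Grothendieck groups}

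From now on all representations are unitary. A \emph{type} of representation is a choice of which of the following to require: $\Cl_n$-linearity, positive energy, fibers of countable dimension, a trace class structure, and (given the latter) holomorphy. Every type is closed under pullback, finite sums, parity reversal $\Pi$, gluing, and tensor products with multiplicity spaces and with the representations $[p]$.

Fix a type. A \emph{concordance} is a representation on $X\times\R$, and its ends are the restrictions to $0$ and $1$. Write $\sim$ for the equivalence relation generated by isomorphism and concordance. When $X=LM$, using $L(M\times\R)$ gives the same relation, because constant loops and averaging give equivariant maps $\R\to L\R\to\R$.

\begin{defn}
The \emph{Grothendieck group} $\G(X)$ is the monoid of $\sim$-classes under direct sum, modulo the submonoid of classes $\sigma\oplus\Pi\sigma$.
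\end{defn}

Every element has the form $[\rho]$, and $[\rho]=0$ precisely when
\begin{equation}\label{eq:zero}
\rho\oplus\sigma\oplus\Pi\sigma\sim\sigma'\oplus\Pi\sigma'
\end{equation}
for some $\sigma$ and $\sigma'$. The class $[\rho\otimes W]$ depends on $W$ only through its graded super dimension. Hence $\G(X)$ is an $R$-module.

\section{Localization to rotation-invariant super annuli}\label{sec:loc}

The main result of this section contains Theorem~\ref{thm:loc}.

\begin{thm}\label{thm:general}
For every type of representation, restriction $\G(LM)\to\G(M)$ is an isomorphism.
\end{thm}

\subsection{Compressing a sum of representations}

Let $\rho_1,\dots,\rho_N$ be representations on $X$. Suppose we are given invariant open sets $U_i$, a representation $\sigma$ on their union, and isomorphisms $\rho_i\cong\sigma$ over $U_i$. Let $p=(p_{ij})$ be a locally finite projection of $\C^N\otimes W$. We call $p$ \emph{admissible} if there are invariant subsets $C_i\subset U_i$, closed in $X$, such that $p_{ij}=p_{ji}=0$ outside $C_i$ for all $j\ne i$.

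For $I\subset\{1,\dots,N\}$, let $p_I$ be the corresponding block of $p$, and put
$$
X_I=\bigcap_{i\in I}U_i\setminus\bigcup_{i\notin I}C_i.
$$

\begin{lem}\label{lem:compress}
For admissible $p$ there is a representation $\rho_p$ on $X$, of the same type as the $\rho_i$, whose restriction to $X_I$ is
\begin{equation}\label{eq:compress}
(\sigma\otimes[p_I])\oplus\bigoplus_{i\notin I}\rho_i\otimes[p_{ii}].
\end{equation}
The construction commutes with pullback.
\end{lem}

\begin{proof}
The open sets $X_I$ cover $X$, since $x\in X_I$ for $I=\{i:x\in U_i\}$. On $X_I$ we have $p=p_I\oplus\bigoplus_{i\notin I}p_{ii}$, so~\eqref{eq:compress} is defined. The given isomorphisms embed its bundle in that of $\bigoplus_i\rho_i\otimes W$. On $X_I\cap X_J$, every index outside $I\cap J$ splits off from $p$. So the two subbundles, and their operators, agree with the expression~\eqref{eq:compress} for $I\cap J$. Now apply Lemma~\ref{lem:glue}.
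\end{proof}

\subsection{Small loops and the Koszul operator}

Embed $M$ in $\R^d$, scaled so that the nearest point projection $\nu$ is smooth on the open $2$-neighborhood of $M$. Fix a smooth function $b\colon\R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. For $\gamma\in LM$, put
$$
\langle\gamma\rangle=\int_\T\gamma,\qquad e(\gamma)=\int_\T|\gamma'|^2,\qquad \vartheta(\gamma)=\tfrac\pi2\big(1-b(e(\gamma))\big).
$$
Then $|\gamma-\langle\gamma\rangle|\le e(\gamma)^{1/2}$. On $U=\{e<1\}$ we have an invariant retraction $m(\gamma)=\nu(\langle\gamma\rangle)$ onto $M$. The formula
\begin{equation}\label{eq:F}
F_u(\gamma)=\nu\circ\Big(\gamma+(1-b(u))\,b\big(e(\gamma)/4\big)\,(\langle\gamma\rangle-\gamma)\Big)
\end{equation}
defines an equivariant map $LM\times\R\to LM$, because the displacement is at most $\sqrt2$. It fixes $M$, and satisfies $F_0={\rm id}$ and $F_1|_U=m$. Pulling back along it proves the following.

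\begin{lem}\label{lem:straight}
Every representation $\rho$ on $LM$ is concordant to one that equals $m^*(\rho|_M)$ over $U$, by a concordance that is constant over $M$.\qed
\end{lem}

Let $N_+=\bigoplus_{n\ge1}\C^d$, with the $n$th summand in weight $n$. We regard its exterior algebra $\Lambda=\Lambda^+\oplus\Lambda^-$ and its symmetric algebra ${\rm Sym}$ as \emph{purely even} multiplicity spaces. Here $\Lambda^\pm$ are the parts of even and odd exterior degree, and we let $\Gamma$ act on them by $\pm1$. In $R$ we have
\begin{equation}\label{eq:euler}
\dim\Lambda^+-\dim\Lambda^-=\Phi^d,\qquad\dim{\rm Sym}=\Phi^{-d}.
\end{equation}

\begin{lem}\label{lem:koszul}
On $LM\setminus M$ there is an equivariant family of self-adjoint operators $c$ on $\Lambda$ with $c^2=1$ and $c\Gamma=-\Gamma c$. Locally it has the form $c'\otimes1$ on $\Lambda_{\le n}\otimes\Lambda_{>n}$, where $c'$ is smooth and the factors are generated by the modes of weight at most $n$ and greater than $n$.
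\end{lem}

\begin{proof}
The Fourier coefficients $a_n=\int_\T\gamma(s)e^{-2\pi ins}ds$ satisfy $a_n(u\cdot\gamma)=e^{2\pi inu}a_n(\gamma)$. Since $\gamma$ is real, $v=\sum_{n\ge1}|a_n|^2$ equals $\frac12\int_\T|\gamma-\langle\gamma\rangle|^2$, which is positive off $M$. The functions
$$
t_n=1-v^{-1}\sum_{1\le j<n}|a_j|^2
$$
are smooth and invariant, and they decrease to zero. Put $f_n=(1-b(t_n))a_n$. On the open set $\{t_n<\frac14\}$, all $f_j$ with $j\ge n$ vanish, and these sets cover $LM\setminus M$. If $n$ is the first index with $a_n\neq0$, then $t_n=1$ and $f_n\ne0$. So $f=(f_n)$ is a nowhere zero equivariant map to $N_+$. Take $c$ to be exterior multiplication by $f/|f|$ plus its adjoint.
\end{proof}

The projections below are built from $c$, $\Gamma$ and smooth matrix functions. They are locally finite, as one sees from the decomposition $\Lambda=(\Lambda_{\le n}\otimes\Lambda_{>n}^+)\oplus(\Lambda_{\le n}\otimes\Lambda_{>n}^-)$.

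\subsection{Excision and stable extension}

\begin{lem}\label{lem:excision}
If $\rho_1$ and $\rho_2$ are representations on $LM$ with isomorphic restrictions to $M$, then $[\rho_1]=[\rho_2]$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:straight}, we may assume that they are isomorphic over $U$. On $\C^2\otimes\Lambda$ consider
$$
G=\begin{pmatrix}\Gamma&0\\0&-\Gamma\end{pmatrix},\qquad
J=\begin{pmatrix}c\sin\vartheta&\cos\vartheta\\ \cos\vartheta&-c\sin\vartheta\end{pmatrix}.
$$
The operator $J$ is defined on all of $LM$, because $\vartheta$ vanishes near $M$. Both operators are self-adjoint, with $G^2=J^2=1$ and $GJ=-JG$. Hence
$$
p=\tfrac12\big(1+G\cos\pi u+J\sin\pi u\big)
$$
is a locally finite projection on $LM\times\R$. It is diagonal where $e>\frac12$, so it is admissible for $U_1=U_2=U\times\R$. Lemma~\ref{lem:compress} gives a concordance
$$
(\rho_1\otimes\Lambda^+)\oplus(\rho_2\otimes\Lambda^-)\sim(\rho_1\otimes\Lambda^-)\oplus(\rho_2\otimes\Lambda^+).
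$$
By~\eqref{eq:euler}, $\Phi^d([\rho_1]-[\rho_2])=0$, and $\Phi$ is a unit in $R$.
\end{proof}

\begin{lem}\label{lem:extend}
For every representation $\sigma$ on $M$ there are representations $\tau_1$ and $\tau_2$ on $LM$ with $\sigma\oplus\tau_1|_M\sim\tau_2|_M$.
\end{lem}

\begin{proof}
Cover $M$ by open sets $O_1,\dots,O_N$, each with closure in a chart diffeomorphic to a Euclidean space. Multiplying $\nu$ by a cutoff function in that chart gives a smooth map $k_i\colon\R^d\to M$ with $k_i(y)=\nu(y)$ whenever ${\rm dist}(y,M)<1$ and $\nu(y)\in O_i$. Let $\rho_i$ be the pullback of $\sigma$ along $\gamma\mapsto k_i(\langle\gamma\rangle)$. It is defined on all of $LM$, and it equals $m^*\sigma$ over $U_i=m^{-1}(O_i)$. Put $\Sigma=\bigoplus\rho_i$.

Choose real functions $\xi_i$ supported in $O_i$ with $\sum\xi_i^2=1$. Let $E$ be the projection of $\C^N$ onto $\xi=(\xi_i)$, pulled back to $U$ along $m$. On $U$ define
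$$
p=E\otimes\tfrac12\big(1+\Gamma\cos2\vartheta+c\sin2\vartheta\big)+(1-E)\otimes\tfrac12(1-\Gamma).
$$
Where $e>\frac12$ this is the constant projection onto $\C^N\otimes\Lambda^-$, so it extends to $LM$. It is admissible, with $C_i=\{e\le\frac12,\ m\in{\rm supp}\,\xi_i\}$. Since $\vartheta=0$ on $M$,
$$
\rho_p|_M\cong(\rho_E\otimes\Lambda^+)\oplus(\rho_{1-E}\otimes\Lambda^-),
$$
where $\rho_E$ and $\rho_{1-E}$ are compressions of the $\rho_i|_M$.

For an odd annulus from $x$ to $y$, the difference $\xi(y_0)-\xi(x_0)$ is a multiple of $\eta$. Together with $\xi\cdot\xi=1$, this gives $\xi(y_0)\cdot\xi(x_0)=1$. So $\xi$ trivializes $[E]$, and $\rho_E\cong\sigma$. Next let $l_u$ be the projection of $\C^2$ onto $(\cos\frac{\pi u}2,\sin\frac{\pi u}2)$. Compression by $E\otimes l_0+(1-E)\otimes l_u$ gives a concordance $\Sigma|_M\sim\sigma\oplus\rho_{1-E}$.

Put $Y=\Lambda^-\otimes{\rm Sym}$. By~\eqref{eq:euler}, $\Lambda^+\otimes{\rm Sym}\cong\C\oplus Y$. Therefore
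$$
(\rho_p\otimes{\rm Sym})|_M\cong\sigma\oplus\big((\sigma\oplus\rho_{1-E})\otimes Y\big)\sim\sigma\oplus(\Sigma\otimes Y)|_M.
$$
Take $\tau_1=\Sigma\otimes Y$ and $\tau_2=\rho_p\otimes{\rm Sym}$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\rho$ be a representation on $LM$ that equals $m^*(\rho|_M)$ over $U$. Every concordance on $M\times\R$ starting at $\rho|_M$ extends to a concordance on $LM\times\R$ starting at $\rho$.
\end{lem}

\begin{proof}
Over $U\times\R$, pull the given concordance back along $(\gamma,u)\mapsto(m(\gamma),u\,b(e(\gamma)))$. Over $\{e>\frac12\}\times\R$, take the constant concordance on $\rho$. On the overlap both are pulled back from $\rho|_M$ along $m$, so they glue.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:general}}\label{sec:proofloc}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Surjectivity follows from Lemma~\ref{lem:extend}. Suppose $[\rho|_M]=0$, so that
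$$
\rho|_M\oplus\sigma\oplus\Pi\sigma\sim\sigma'\oplus\Pi\sigma'.
$$
Apply Lemma~\ref{lem:extend} to $\sigma$ and $\sigma'$, and add $\tau_1\oplus\tau_1'$ and its parity reversal to both sides. With $\tau=\tau_2\oplus\tau_1'$ and $\tau'=\tau_2'\oplus\tau_1$, we obtain
$$
(\rho\oplus\tau\oplus\Pi\tau)|_M\sim(\tau'\oplus\Pi\tau')|_M.
$$
Lemmas~\ref{lem:straight} and~\ref{lem:lift} lift this chain of concordances, one step at a time. The lifted chain goes from $\rho\oplus\tau\oplus\Pi\tau$ to some $\rho'$ with $\rho'|_M\cong(\tau'\oplus\Pi\tau')|_M$. By Lemma~\ref{lem:excision}, $[\rho]=[\rho']=0$.
\end{proof}

\section{Elliptic cohomology at the Tate curve}\label{sec:tate}

In this section we compute $\G(M)$ for positive energy representations and for finitely generated ones.

\subsection{The proof of Theorem~\ref{thm:tate}}

\begin{lem}\label{lem:interpolate}
Every super vector bundle $E$ on $M$ is the restriction to $\{1\}\times M\subset\Cir(M)$ of a finite rank representation of any given weight $k$. Any two such representations are concordant.
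\end{lem}

\begin{proof}
For existence, take $[p]\oplus\Pi[p']$, where $p$ and $p'$ are projections in weight $k$ onto the even and odd parts of $E$.

Fix a metric on $E$, and let $V$ be the bundle of such a representation. There is an isomorphism $\varphi$ from the pullback of $E$ to $V$ over $\R_{>0}\times\Pi TM$. The operator $\varphi^*\varphi$ is self-adjoint, and positive on the reduced manifold. So the holomorphic functional calculus gives an isometry $\varphi(\varphi^*\varphi)^{-1/2}$. We may therefore assume that the two representations act on the same hermitian bundle.

Let $P_0$ and $P_1$ be their operators for odd annuli. For an odd annulus in $M\times\R$, let $u_0$ be the value of the $\R$-coordinate at the identity, and put $P=(1-u_0)P_0+u_0P_1$. Reversing the annulus replaces $u_0$ by the value at the target, which differs from it by a multiple of $\eta$. Since $P_1-P_0$ is also a multiple of $\eta$, this does not change $P$. Hence $P$ satisfies~\eqref{eq:unitary}, and Lemma~\ref{lem:transport} gives the concordance.
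\end{proof}

A positive energy representation on $M$ may be a proper completion of the sum of its weight spaces. An Eilenberg swindle shows that this does not affect its class.

\begin{lem}\label{lem:swindle}
If $\rho$ is a positive energy representation on $M$ with weight components $\rho_k$, then $[\rho]=[\bigoplus_k\rho_k]$.
\end{lem}

\begin{proof}
Suppose all weights exceed $k_0$. Let $\rho_{>n}$ be the orthogonal complement of $\bigoplus_{k\le n}\rho_k$, and put $T=\bigoplus_{n>k_0}\rho_{>n}$. Each weight occurs in finitely many summands, so $T$ has positive energy. Moreover,
$$
\rho\oplus T=\bigoplus_{n\ge k_0}\rho_{>n}=\bigoplus_{n\ge k_0}(\rho_{n+1}\oplus\rho_{>n+1})=\Big(\bigoplus_k\rho_k\Big)\oplus T.
$$
It remains to check that the bundle of $T$ is locally trivial. Work over a coordinate ball on which $V$ is trivial; all the $V_k$ are trivial there too. If only finitely many are nonzero, $T$ has finite rank. Otherwise $T$ has a trivial summand of countably infinite rank. Then, as a bundle, $T\cong T\oplus\bigoplus_{n>k_0}\bigoplus_{k\le n}V_k\cong\bigoplus_{n>k_0}V$.
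\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tate}]
By Theorem~\ref{thm:general}, it suffices to consider $\G(M)\to\K(M)\qq$. Direct sums of the representations in Lemma~\ref{lem:interpolate} show that this map is onto.

Suppose $\rho$ maps to zero. By Lemma~\ref{lem:swindle}, we may assume $\rho=\bigoplus\rho_k$. For each $k$ there are an integer $n_k$ and a bundle $E_k$ with $V_k\oplus\C^{n_k|n_k}\cong E_k\oplus\Pi E_k$ over $M$. We take both to be zero for $k\ll0$. Apply Lemma~\ref{lem:interpolate} in each weight. The direct sum of the resulting concordances has the form~\eqref{eq:zero}.
\end{proof}

The same proof applies if the fibers are required to have countable dimension.

\begin{rmk}\label{rmk:finite}
Infinite rank is necessary in Theorem~\ref{thm:tate}; compare the obstructions to Fourier decompositions in~\cite{CS}. For simply connected $M$, Goodwillie's theorem~\cite{Goo} says that ${\rm H}^*_\T(LM;\Q)[t^{-1}]=\Q[t^{\pm1}]$, where $t$ generates ${\rm H}^2(B\T)$. So every equivariant class on $LM$ restricts to $\Q[t]\subset{\rm H}^*(M;\Q)[t]$. For a finite rank representation on $LM$, the equivariant Chern character restricts to $\sum e^{kt}\ch(V_k)$. The series $e^{kt}$ are linearly independent, so each $\ch(V_k)$ lies in degree zero. In particular, the Hopf bundle on $S^2$ does not extend to a representation on $LS^2$.
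\end{rmk}

\subsection{Finitely generated representations}

A \emph{representation of super paths} is a representation of weight zero on an ordinary manifold whose bundle, pairing and operators do not depend on $r$.

\begin{defn}
A trace class representation on $X$ is \emph{finitely generated} if its restriction to $X^\T$ is isomorphic to a finite sum $\bigoplus\sigma_i\otimes W_i$. Here the $\sigma_i$ are finite rank representations of super paths and the $W_i$ are multiplicity spaces.
\end{defn}

These representations are holomorphic and have positive energy. In forming their Grothendieck groups, we require concordances to be finitely generated as well.

\begin{prop}\label{prop:fg}
For finitely generated representations, $\G(LM)\cong\G(M)\cong\K(M)\otimes R$, and this group injects into $\K_\Tate(M)$.
\end{prop}

\begin{proof}
We check that the constructions of \S\ref{sec:loc} preserve finite generation. This is clear for Lemmas~\ref{lem:straight} and~\ref{lem:lift}. Over $M\times\R$, the concordance in Lemma~\ref{lem:excision} is
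\begin{equation}\label{eq:onM}
\rho_1|_M\otimes\big(([p_+]\otimes\Lambda^+)\oplus([p_-]\otimes\Lambda^-)\big),
\end{equation}
where $p_\pm$ are projections of $\C^2$ depending only on $u$. In Lemma~\ref{lem:extend}, treat each $\sigma_i$ separately and then tensor with $W_i$. In that case $\Sigma|_M$, $\rho_{1-E}$ and the concordance relating them are finite rank representations of super paths. So the proof of Theorem~\ref{thm:general} gives the first isomorphism.

The constructions in Lemma~\ref{lem:interpolate} can be made independently of $r$. They give a surjection $\K(M)\otimes R\to\G(M)$. Its composite with the map to $\K(M)\qq$ is injective, because $\K(M)$ is finitely generated and $R/nR\cong(\Z/n)\qq$ for $n\ge1$.
\end{proof}

\section{Differential elliptic cohomology at the Tate curve}\label{sec:diff}

In this section we refine localization to differential Grothendieck groups and prove Theorem~\ref{thm:diff}. Representations carry no Clifford action, and are of one of three kinds: positive energy, holomorphic, or finitely generated. We write $\Omega_q(M)$ for $\Omega(M)\qq$ in the first case and for $\Omega(M;\cO)$ in the other two.

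\subsection{Characters}

\begin{lem}\label{lem:cyclic}
Let $\rho$ be trace class, let $g=(z,\bar z,0)$ have positive height, and suppose $\gamma\colon A_r\to X$ satisfies $\gamma^g=\gamma$. Then $\sTr\,\rho(g,\gamma^h)=\sTr\,\rho(g,\gamma)$ for every $h\in\E^{2|1}(S)$.
\end{lem}

\begin{proof}
Suppose the height of $h$ lies strictly between $0$ and that of $g$. Put $A_1=(h,\gamma)$ and $A_2=(h^{-1}g,\gamma^h)$. Since $g$ is central, the two operators are $\rho(A_1)\rho(A_2)$ and $\rho(A_2)\rho(A_1)$, so their super traces agree. Locally on $S$, such $h$ generate the group.
\end{proof}

Let $\sigma$ be a representation on an ordinary manifold. If it is holomorphic, let $\ch(\sigma)$ be the series in Definition~\ref{defn:conditions}. Odd translations act on forms through the de~Rham differential, so $\ch(\sigma)$ is closed by Lemma~\ref{lem:cyclic}.

If $\sigma$ has positive energy, constant annuli of circumference one act on $V_k$ by $q^k\exp(-2\,\im(\tau)\A_k^2+\theta\A_k)$ for a super connection $\A_k$ \cite[Theorem~5.1]{BE}. We put
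$$
\ch(\sigma)=\sum_kq^k\,\sTr\exp(-2\A_k^2).
$$
For the representations of~\cite{BE}, this is the formal rescaled partition function. We normalize the topological Chern character accordingly. The two definitions of $\ch$ agree for finitely generated representations.

For $\rho$ on $LM$, put $\ch(\rho)=\ch(\rho|_M)$. For a concordance $\widetilde\rho$ from $\rho_0$ to $\rho_1$, let $\cs(\widetilde\rho)\in\Omega_q^\odd(M)$ be the integral of $\ch(\widetilde\rho)$ over $[0,1]$. Then $d\,\cs(\widetilde\rho)=\ch(\rho_1)-\ch(\rho_0)$.

\subsection{Differential Grothendieck groups}

Concordances of closed forms with a given source are classified, rel boundary, by their integrals modulo exact forms \cite[Appendix~A]{BE}. The differential Grothendieck group of~\cite{BE} can therefore be presented as follows.

\begin{defn}\label{defn:diff}
Let $X$ be $LM$ or $M$. A \emph{differential cocycle} is a pair $(\rho,\beta)$, with $\rho$ a representation on $X$ and $\beta\in\Omega_q^\odd(M)/d\Omega_q^\ev(M)$. Identify isomorphic cocycles, and identify $(\rho_1,\beta)$ with $(\rho_0,\beta+\cs(\widetilde\rho))$ for every concordance $\widetilde\rho$. The group $\widehat\G(X)$ is the resulting monoid modulo the classes $(\sigma\oplus\Pi\sigma,0)$. The \emph{curvature} of $(\rho,\beta)$ is $\ch(\rho)+d\beta$.
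\end{defn}

This is an $R$-module. With $a(\beta)=[0,\beta]$, the cokernel of $a$ is $\G(X)$. A class $[\rho,\beta]$ vanishes precisely when there is a chain of concordances~\eqref{eq:zero} whose forms $\cs$ add up to $\beta$.

\begin{prop}\label{prop:diffloc}
Restriction $\widehat\G(LM)\to\widehat\G(M)$ is an isomorphism.
\end{prop}

\begin{proof}
It is onto, because it is onto on the image and on the cokernel of $a$. For injectivity we follow \S\ref{sec:proofloc} and keep track of $\cs$.

The concordance of Lemma~\ref{lem:straight} has $\cs=0$. So does that of Lemma~\ref{lem:excision}: it restricts to~\eqref{eq:onM}, and the even forms $\ch([p_\pm])$ on $\R$ have no $du$ component. Hence $[\rho_1,0]=[\rho_2,0]$ whenever $\rho_1|_M\cong\rho_2|_M$. The concordances of Lemma~\ref{lem:extend} are used together with their parity reversals, so their contributions cancel. Lemma~\ref{lem:lift} does not change $\cs$. If $[\rho|_M,\beta]=0$, we therefore obtain $[\rho,\beta]=[\rho',0]=0$.
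\end{proof}

\subsection{The proof of Theorem~\ref{thm:diff}}

We use the descriptions of the differential theories in \cite[Appendix~A]{BE}, which are based on~\cite{HS,Klo}. The group $\widehat\K(M)$ is generated by super vector bundles with a super connection and an odd form, subject to the relations of Definition~\ref{defn:diff}. Then $\widehat\K_\Tate(M)=\widehat\K(M)\qq$, and there is an exact sequence
\begin{equation}\label{eq:exact}
\K^{-1}(M)\qq\xrightarrow{\ch}\frac{\Omega^\odd(M)}{d\Omega^\ev(M)}\qq\xrightarrow{a}\widehat\K_\Tate(M)\to\K_\Tate(M)\to0.
\end{equation}
The first map regards a class as an element of $\K(M\times S^1)$ and integrates its Chern character over $S^1$. The group $\widehat\K{}^{2n}_\MF(M)$ is the subgroup of classes whose curvature is the $q$-expansion of an element of $\Omega^{2n}(M;\MF)$. As for any differential cohomology theory,
\begin{equation}\label{eq:KMF}
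\K^{2n}_\MF(M)=\widehat\K{}^{2n}_\MF(M)/a(\Omega^{2n-1}(M;\MF)).
\end{equation}
Let $\widehat\K_{\rm conv}(M)\subset\widehat\K_\Tate(M)$ be the subgroup generated by $R\cdot\widehat\K(M)$ and $a(\Omega^\odd(M;\cO))$.

\begin{prop}\label{prop:identify}
The map $[\sigma,\beta]\mapsto\sum q^k[V_k,\A_k,\beta_k]$ from $\widehat\G(M)$ to $\widehat\K_\Tate(M)$ is an isomorphism for positive energy representations. For finitely generated representations it is an isomorphism onto $\widehat\K_{\rm conv}(M)$.
\end{prop}

\begin{proof}
The images are as stated by~\eqref{eq:exact} and \S\ref{sec:tate}. Since $\G(M)$ injects into $\K_\Tate(M)$, an element of the kernel has the form $a(\beta)$, where $\beta$ is closed and represents $\ch(y)$ for some $y\in\K^{-1}(M)\qq$. Represent $y$ by a representation on the trivial $\T$-manifold $M\times S^1$. Its pullback $\widetilde\sigma$ to $M\times\R$ has equal ends, so $a(\cs(\widetilde\sigma))=0$. The form $\beta-\cs(\widetilde\sigma)$ is exact, which proves $a(\beta)=0$.

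In the finitely generated case, the periods of $\beta$ lie in $\cO$. So we may take $y\in\K^{-1}(M)\otimes R$, and $\widetilde\sigma$ finitely generated. Hodge theory gives a continuous linear choice of primitives for exact forms. Hence $\beta-\cs(\widetilde\sigma)$ has a primitive in $\Omega^\ev(M;\cO)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
The first statement follows from Propositions~\ref{prop:diffloc} and~\ref{prop:identify}. The identifications in Definition~\ref{defn:diff} preserve curvature, and cocycles with modular curvature are closed under sums and under $(\rho,\beta)\mapsto(\Pi\rho,-\beta)$. So their differential Grothendieck group is the subgroup of $\widehat\G(LM)$ with modular curvature. This is $\widehat\K{}^{2n}_\MF(M)$.
\end{proof}

\section{Modular partition functions on all super tori}\label{sec:tori}

In this section we replace differential forms by functions on all super tori and prove Theorem~\ref{thm:tori}. Representations are either holomorphic or finitely generated.

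\subsection{Functions on super tori}

Let $\mathcal T(M)$ be the sheaf of pairs consisting of a lattice with oriented basis $(\ell_1,\ell_2)$ and a map $\phi=x+\theta\psi$ from the associated super torus to $M$. A \emph{function} on $\mathcal T(M)$ is a natural map from its $S$-points to $C^\infty(S)$. The group $\E^{2|1}$ acts by $\phi\mapsto\phi^h$, and ${\rm SL}_2(\Z)$ acts on bases. The group $\C^\times$ acts by transport along $(z,\bar z,\theta)\mapsto(\mu^2z,\bar\mu^2\bar z,\bar\mu\theta)$.

Odd translations define an odd derivation $Q$ on functions, with
$$
Qx=\psi,\qquad Q\psi=-i\partial_{\bar z}x.
$$
It squares to zero on $\E^2$-invariant functions, and it restricts to $d$ on constant tori. Under $\C^\times$, the operator $Q$ has weight $\bar\mu^{-1}$, and the area $\vol$ of the torus has weight $\mu^2\bar\mu^2$.

\begin{defn}
Let $B^n(M)$ be the space of functions on $\mathcal T(M)$ that are invariant under $\E^2$ and ${\rm SL}_2(\Z)$, have weight $\mu^n$, and restrict on constant tori to elements of $\Omega^n(M;\MF)$. As in \cite[\S7.1]{BE}, a $j$-form $\alpha$ and a modular form $F$, regarded as a function of lattices, give the function $\vol^{j/2}F\alpha$. The differential on $B^\bullet(M)$ is $\vol^{1/2}Q$.

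Let $\widetilde{\mathcal T}(M)\subset\mathcal T(M)$ be given by $\ell_1=r\in\R_{>0}$ and $\im(\ell_2)=1$, and put $\tau=\ell_2/r$. Let $D(M)$ be the space of functions on $\widetilde{\mathcal T}(M)$ that are invariant under $\E^2$ and $\ell_2\mapsto\ell_2+\ell_1$, and restrict on constant tori to elements of $\Omega(M;\cO)$. Its differential is $Q$.
\end{defn}

The map $f\mapsto r^{-n/2}f|_{\widetilde{\mathcal T}(M)}$ from $B^n(M)$ to $D(M)$ commutes with the differentials, because $\vol=r$ on $\widetilde{\mathcal T}(M)$. It is injective, because every $\C^\times$-orbit meets $\widetilde{\mathcal T}(M)$. On constant tori it is $q$-expansion. We regard $B^n(M)$ as a subspace of $D(M)$, and call its elements \emph{modular of degree $n$}.

We use the following homotopy formula. Let $f=f_0(u)+du\,f_1(u)$ be a translation-invariant function on $\mathcal T(M)\times\Pi T\R$ or on $\widetilde{\mathcal T}(M)\times\Pi T\R$. Then $(Q+du\,\partial_u)f=0$, and so
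\begin{equation}\label{eq:stokes}
f_0(1)-f_0(0)=Q\int_0^1f_1(u)\,du.
\end{equation}

\begin{prop}\label{prop:functions}
The restriction maps $D(M)\to\Omega(M;\cO)$ and $B^\bullet(M)\to\Omega^\bullet(M;\MF)$ are surjective and have acyclic kernels.
\end{prop}

\begin{proof}
Write $\langle-\rangle$ for the average over a torus, and let $x_\xi$ be the Fourier coefficients of $x$, indexed by the dual lattice. Put
$$
e(x)=\Big(\sum_{\xi\ne0}|\xi|^{-4}\Big)\Big(\sum_\xi|\xi|^4|x_\xi|^2\Big).
$$
The second factor is a constant multiple of $\langle|\Delta x|^2\rangle$. So $e$ is smooth, and it is invariant under $\E^2$, ${\rm SL}_2(\Z)$ and $\C^\times$. The Cauchy--Schwarz inequality gives $|x-\langle x\rangle|\le e(x)^{1/2}$. A function $\alpha$ on constant tori then has the extension $b(e(x))\,\alpha(\nu\langle\phi\rangle)$, which proves surjectivity.

Regard $\phi$ as an $\R^{0|1}$-family of maps from an ordinary torus, and apply formula~\eqref{eq:F} with this function $e$. We obtain a map $F\colon\mathcal T(M)\times\Pi T\R\to\mathcal T(M)$. A super translation is a shift of $\theta$ combined with a $\theta$-dependent even translation, so $F$ commutes with it. It also commutes with ${\rm SL}_2(\Z)$ and with $\C^\times$, where $du$ has weight $\bar\mu^{-1}$. The map $F$ fixes constant tori, and $F_1$ sends $\{e<1\}$ to constant tori.

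Let $f$ be closed and zero on constant tori. By~\eqref{eq:stokes}, $F_1^*f-f=Qh$, where $h$ is zero on constant tori. Moreover, $F_1^*f$ vanishes on $\{e<1\}$. Now put $\lambda=\langle\psi\cdot\partial_zx\rangle$. Modulo nilpotents, $Q\lambda=-i\langle|\partial_zx|^2\rangle$, so $Q\lambda$ is invertible on $\{e>0\}$. There $\omega=\lambda/Q\lambda$ satisfies $Q\omega=1$. Extending $\omega F_1^*f$ by zero, we find
$$
f=Q(\omega F_1^*f-h).
$$
The primitive is zero on constant tori, which proves the claim for $D(M)$. If $f\in B^n(M)$, the primitive is ${\rm SL}_2(\Z)$-invariant and has weight $\mu^n\bar\mu$. Dividing it by $\vol^{1/2}$ gives the required element of $B^{n-1}(M)$.
\end{proof}

\subsection{Rescaled partition functions}

For a representation $\rho$ on $LM$, define a function on $\widetilde{\mathcal T}(M)$ by
$$
Z(\rho)=\sTr\,\rho\big((\ell_2,\bar\ell_2,0),\phi\big).
$$
By Lemma~\ref{lem:cyclic}, it is a closed even element of $D(M)$. It restricts to $\ch(\rho)$ on constant tori. In the same way, a concordance gives a translation-invariant function on $\widetilde{\mathcal T}(M)\times\Pi T\R$. The integral in~\eqref{eq:stokes} is then an element $\cs_Z\in D^\odd(M)$ extending $\cs$.

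Define $\widehat\G_Z(LM)$ as in Definition~\ref{defn:diff}, with $D(M)$, $Q$, $Z$ and $\cs_Z$ in place of $\Omega_q(M)$, $d$, $\ch$ and $\cs$.

\begin{prop}\label{prop:pullback}
Restriction and curvature give an isomorphism
$$
\widehat\G_Z(LM)\cong\widehat\G(M)\times_{\Omega^\ev_\cl(M;\cO)}D^\ev_\cl(M).
$$
\end{prop}

\begin{proof}
By Proposition~\ref{prop:diffloc}, we may replace $\widehat\G(M)$ by $\widehat\G(LM)$. Given an element of the fibered product, extend its odd form to $D^\odd(M)$. The resulting cocycle has the required curvature up to a closed function that is zero on constant tori. By Proposition~\ref{prop:functions}, this error is $Q\beta$ for some $\beta$ that is zero on constant tori. Correcting by $a(\beta)$ proves surjectivity.

Suppose $[\rho,\beta]$ maps to zero. There is a chain~\eqref{eq:zero} whose forms $\cs$ add up to the restriction of $\beta$, modulo exact forms. Subtracting the corresponding functions $\cs_Z$ from $\beta$ gives $[\rho,\beta]=a(\beta')$, where $\beta'$ restricts to an exact form. The curvature is zero, so $Q\beta'=0$. By Proposition~\ref{prop:functions}, $\beta'$ is exact.
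\end{proof}

\subsection{The proof of Theorem~\ref{thm:tori}}

\begin{defn}
Let $\widehat\G{}^{2n}_\MF(LM)\subset\widehat\G_Z(LM)$ and $\widehat\G{}^{2n}_\MF(M)\subset\widehat\G(M)$ be the subgroups with curvature in $B^{2n}(M)$ and $\Omega^{2n}(M;\MF)$, respectively. Put
$$
\G^{2n}_\MF(LM)=\frac{\widehat\G{}^{2n}_\MF(LM)}{a(B^{2n-1}(M))},\qquad
\G^{2n}_\MF(M)=\frac{\widehat\G{}^{2n}_\MF(M)}{a(\Omega^{2n-1}(M;\MF))}.
$$
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Proposition~\ref{prop:pullback} restricts to an isomorphism
$$
\widehat\G{}^{2n}_\MF(LM)\cong\widehat\G{}^{2n}_\MF(M)\times_{\Omega^{2n}_\cl(M;\MF)}B^{2n}_\cl(M).
$$
By Proposition~\ref{prop:functions}, the projection to the first factor is onto, and its kernel lies in $a(B^{2n-1}(M))$. Also, $B^{2n-1}(M)$ maps onto $\Omega^{2n-1}(M;\MF)$. Hence $\G^{2n}_\MF(LM)\cong\G^{2n}_\MF(M)$.

Now take finitely generated representations. Proposition~\ref{prop:identify} gives
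$$
\widehat\G{}^{2n}_\MF(M)=\widehat\K{}^{2n}_\MF(M)\cap\widehat\K_{\rm conv}(M).
$$
By~\eqref{eq:KMF}, $\G^{2n}_\MF(M)$ injects into $\K^{2n}_\MF(M)$. The cokernel is the quotient of $\widehat\K{}^{2n}_\MF(M)$ by this intersection, which we now compute.

Let $\widehat x\in\widehat\K{}^{2n}_\MF(M)$. Its curvature is modular, so it converges. Its underlying class then lies in $\K(M)\otimes R$: the free part is determined by periods, and the torsion part imposes no condition because $R/nR\cong(\Z/n)\qq$. So $\widehat x\equiv a(\beta)$ modulo $\widehat\K_{\rm conv}(M)$, with $d\beta$ convergent. Subtracting a convergent primitive of $d\beta$, we may assume $\beta$ is closed. Classes $a(\beta)$ with $\beta$ closed have zero curvature, so they lie in $\widehat\K{}^{2n}_\MF(M)$. Thus the cokernel is a quotient of
$$
{\rm H}^\odd(M;\C)\qq\cong\K^{-1}(M)\otimes\C\qq.
$$
By Propositions~\ref{prop:fg} and~\ref{prop:identify}, an element of $\widehat\K_{\rm conv}(M)$ with zero underlying class lies in $a(\Omega^\odd(M;\cO))$. By~\eqref{eq:exact}, $a(\beta)$ therefore lies in $\widehat\K_{\rm conv}(M)$ precisely when $[\beta]$ is the sum of a convergent class and an element of $\ch(\K^{-1}(M)\qq)$. This gives the stated cokernel.

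Finally, every series in $\frac1n\Z\qq$ is the sum of an integral series and one with bounded coefficients. So $\cO+\Z\qq$ is a rational vector space, and hence so is the cokernel.
\end{proof}

\end{document}
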